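\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\PK}{PK}
\DeclareMathOperator{\fin}{Fin}
\DeclareMathOperator{\ds}{d}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\Bdd}{Bdd}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cv}{cv}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\pcf}{pcf}
\DeclareMathOperator{\T}{T}
\newcommand{\w}{\omega}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\lt}{\le_{\mathrm{T}}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\rest}{{\restriction}}
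\newcommand{\az}{{\aleph_0}}

\title[Compacta in incomplete metric spaces]{The cofinal structures of compacta in incomplete metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Compact sets, Tukey order, local density, covering numbers, scales}
\subjclass[2020]{03E04, 03E15, 54A25, 54E35}

\begin{document}

\begin{abstract}
Eshed, Ferrer, Hern\'andez, Szewczak and Tsaban listed the cofinal structures of the families of compact sets in complete metric spaces. We extend their classification to all nonseparable Borel, and even co-Souslin, subspaces of complete metric spaces, and decide every comparison between the structures on the list. The list covers all metric spaces of density $\kappa$ if and only if $\kappa^\az=\kappa$, and then only one structure occurs. If $\kappa$ is below the continuum or has countable cofinality, the number of structures is $2^{\kappa^\az}$, the largest possible. Under the Singular Cardinal Hypothesis, these cases are exhaustive.
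\end{abstract}

\maketitle

\section{Introduction and related work}

A map from a directed set $Q$ into a directed set $P$ is a \emph{Tukey map} if the preimage of each bounded set is bounded. We write $Q\lt P$ if there is such a map. In the directed sets considered here, bounded sets have least upper bounds, so $Q\lt P$ holds exactly when there is a monotone cofinal map from $P$ into $Q$. We write $P\approx Q$ if $P\lt Q\lt P$, and call the $\approx$-class of $P$ its \emph{cofinal structure}. Our subject is the family $\K(X)$ of compact subsets of a metric space $X$, ordered by inclusion. We determine how far the known classification of its cofinal structure extends when $X$ is not complete.

For separable $X$, Christensen~\cite{Ch} proved that $\K(X)\lt\w^\w$ if and only if $X$ is Polish. Fremlin~\cite{Fr} proved that $\K(X)\approx\K(\mathbb{Q})$ whenever $X$ is coanalytic and not Polish. Gartside and Mamatelashvili~\cite{GM1} constructed $2^\fc$ separable spaces with pairwise incomparable structures. Recent work along these lines treats compact covers and generating families~\cite{FG,GG}. In the nonseparable case, Gartside and Mamatelashvili~\cite{GM2} classified the complete spaces of weight below $\aleph_\w$, separated two structures at weight $\aleph_\w$, and showed that Christensen's theorem has no analogue in uncountable weight. All complete spaces were classified by Eshed, Ferrer, Hern\'andez, Szewczak and Tsaban~\cite{EFHST}.

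To state their result, let $\fin(\kappa)$ be the family of finite subsets of $\kappa$. Order $\fin(\kappa)^\w$ coordinatewise, and put $\Bdd(\fin(\kappa)^\w):=\bigcup_{\alpha<\kappa}\fin(\alpha)^\w$. Let $\ds(X)$ be the density of $X$, let $\ld(x)$ be the least density of a neighborhood of $x$, and let $\ld(X):=\sup_{x\in X}\ld(x)$.

\begin{thm}[{\cite[Theorem~3.2]{EFHST}}]\label{thm:old}
Let $X$ be a noncompact complete metric space. If $X$ is locally compact, then $\K(X)\approx\fin(\ds(X))$. Otherwise,
\[
\K(X)\approx
\begin{cases}
\fin(\ds(X))\times\fin(\ld(X))^\w&\text{if the supremum $\ld(X)$ is attained,}\\
\fin(\ds(X))\times\Bdd(\fin(\ld(X))^\w)&\text{if it is not.}
\end{cases}
\]
\end{thm}

The main theorem of~\cite{EFHST} assigns the same structures to the family $\PK(X)$ of precompact sets, in terms of the completion of $X$. We improve these results in three ways.

First, Theorem~\ref{thm:old} holds for every nonseparable co-Souslin space, in particular for every nonseparable space that is Borel in its completion (Theorem~\ref{thm:main}). Together with Fremlin's theorem, this classifies all co-Souslin metric spaces.

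Second, different parameters in Theorem~\ref{thm:old} may give the same structure. We determine the Tukey order on the whole list, and obtain complete invariants (Theorem~\ref{thm:compare}).

Third, we consider arbitrary metric spaces of density $\kappa$. Completeness can be dropped altogether if and only if $\kappa^\az=\kappa$. When $\kappa^\az>\kappa$, we show that there are $2^{\kappa^\az}$ structures, as many as there are spaces, apart from a residual case that requires the failure of the Singular Cardinal Hypothesis, SCH (Theorem~\ref{thm:count}). We do not know the number of structures in that case. All results are theorems of ZFC unless a hypothesis is stated.

\section{Co-Souslin spaces}

\subsection{Preparations}

Cardinal numbers carry the discrete topology, so that $\K(\kappa)=\fin(\kappa)$ and $\K(\kappa^\w)\approx\fin(\kappa)^\w$. We use the following facts freely. If $F$ is closed in $X$, then $\K(F)\lt\K(X)$. Both $\K(X\times Y)$ and $\K(X\oplus Y)$ are Tukey below $\K(X)\times\K(Y)$. If $Q,Q'\lt P$, then $Q\times Q'\lt P$. For infinite $\kappa$, we have $Q\lt\fin(\kappa)$ if and only if $\cof(Q)\le\kappa$, where $\cof(Q)$ is the least size of a cofinal subset of $Q$.

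We give $\K(X)$ the Hausdorff metric, with the empty set isolated. The union of a compact subset of $\K(X)$ is compact. In particular, convergent sequences in $\K(X)$ are bounded.

For $Q_0\sub Q$, write $(Q_0,Q)\lt P$ if there is a map $Q_0\to P$ such that preimages of bounded sets are bounded in $Q$. The next lemma is from~\cite{GM2}.

\begin{lem}\label{lem:glue}
Assume that $\fin(\kappa)\lt P$, that $Q=\bigcup_{i<\kappa}Q_i$, and that $(Q_i,Q)\lt P$ for all $i<\kappa$. Then $Q\lt P$.
\end{lem}
\begin{proof}
Let $g\colon\fin(\kappa)\to P$ and $f_i\colon Q_i\to P$ be witnesses. For $q\in Q$, choose $i$ with $q\in Q_i$, and send $q$ to an upper bound of $g(\{i\})$ and $f_i(q)$. The preimage of a bounded set is a finite union of bounded sets.
\end{proof}

The following estimates are essentially in~\cite{EFHST}. We include proofs, since item (3) is needed for incomplete spaces.

\begin{lem}\label{lem:basic}
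Let $X$ be a metric space, and $\lambda$ be an infinite cardinal.
\begin{enumerate}
\item If $X$ is complete and $\ds(X)\le\lambda$, then $\K(X)\lt\fin(\lambda)^\w$.
\item If $X$ is noncompact, then $\fin(\ds(X))\lt\K(X)$.
\item If all closed neighborhoods of some point $x$ are noncompact and of density at least $\lambda$, then $\fin(\lambda)^\w\lt\K(X)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Fix a dense set $D$ with $|D|\le\lambda$. For a compact set $K$, choose finite sets $F_K(n)\sub D$ such that the $2^{-n}$-balls around $F_K(n)$ cover $K$. If $F_K\le F$, then $K$ lies in the compact set $\bigcap_n\bigcup_{a\in F(n)}\overline{B}(a,2^{-n})$.

(2) Let $D_n$ be a maximal $2^{-n}$-separated set, and let $x_0,x_1,\dots$ be distinct points forming a closed discrete set. The set $I:=\{(n,a):a\in D_n\}$ has size at least $\ds(X)$. A compact set contains $\{x_n,a\}$ for only finitely many $(n,a)\in I$. Thus $F\mapsto\bigcup_{(n,a)\in F}\{x_n,a\}$ is a Tukey map on $\fin(I)$.

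(3) By (2), there are Tukey maps $g_n\colon\fin(\lambda)\to\K(\overline B(x,2^{-n}))$. For $F\in\fin(\lambda)^\w$, the set $g(F):=\{x\}\cup\bigcup_n g_n(F(n))$ is compact. A bound on $g(F)$ gives a bound on each $F(n)$, so $g$ is a Tukey map.
\end{proof}

\begin{defn}
Let $X$ and $Y$ be metric spaces, and $A\sub Y$. A family $(K_y)_{y\in A}$ in $\K(X)$ is a \emph{Tukey family} for $Y$ if, for each $K\in\K(X)$, the set $\{y\in A:K_y\sub K\}$ has compact closure in $Y$.
\end{defn}

The values of a Tukey map $\K(Y)\to\K(X)$ at the singletons form a Tukey family. Enlarging the sets $K_y$ preserves this property. The next observation underlies the methods of~\cite{GM1,GM2}.

\begin{lem}\label{lem:seq}
Let $(K_y)_{y\in A}$ be a Tukey family for $Y$ in $\K(X)$.
\begin{enumerate}
\item If the sequence $(K_{y_n})_n$ converges in $\K(X)$, then the set $\{y_n:n\in\w\}$ has compact closure in $Y$.
\item $\ds(A)\le\max\{\ds(X),\aleph_0\}$.
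\end{enumerate}
\end{lem}
\begin{proof}
(1) Convergent sequences in $\K(X)$ are bounded.

(2) Let $\tau:=\max\{\ds(X),\aleph_0\}$. If $\ds(A)>\tau$, then $A$ has an $\epsilon$-separated subset of size $\tau^+$, for some $\epsilon>0$. Since $\ds(\K(X))\le\tau$, this subset contains distinct points $y_n$ such that $(K_{y_n})_n$ converges. This contradicts (1).
\end{proof}

\subsection{The classification}

One parameter combines the three cases of Theorem~\ref{thm:old}.

\begin{defn}
For a metric space $X$, let $\nu(X)$ be the least infinite cardinal $\nu$ such that every point has a closed neighborhood that is compact or has density less than $\nu$. For infinite cardinals $\kappa$ and $\nu\le\kappa^+$, let
\[
B(\kappa,\nu):=\kappa\oplus\bigoplus_{\aleph_0\le\lambda<\nu}\lambda^\w,
\qquad \T(\kappa,\nu):=\K(B(\kappa,\nu)),
\]
where $\lambda$ ranges over cardinals.
\end{defn}

If $X$ is locally compact, then $\nu(X)=\aleph_0$. Otherwise, $\nu(X)$ is $\ld(X)^+$ or $\ld(X)$, according to whether or not the supremum $\ld(X)$ is attained.

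\begin{lem}\label{lem:univ}
$\T(\kappa,\nu)\lt P$ if and only if $\fin(\kappa)\lt P$ and $\fin(\lambda)^\w\lt P$ for all infinite cardinals $\lambda<\nu$.
\end{lem}
\begin{proof}
The summands of $B(\kappa,\nu)$ are closed, and each compact set lies in a finite union of summands. There are at most $\kappa$ such unions. Apply Lemma~\ref{lem:glue}.
\end{proof}

By Lemmata~\ref{lem:glue} and~\ref{lem:univ}, the sets $\T(\kappa,\nu)$ are the structures of Theorem~\ref{thm:old}:
\[
\T(\kappa,\aleph_0)\approx\fin(\kappa),\qquad
\T(\kappa,\lambda^+)\approx\fin(\kappa)\times\fin(\lambda)^\w,
\]
and $\T(\kappa,\nu)\approx\fin(\kappa)\times\Bdd(\fin(\nu)^\w)$ for uncountable limit cardinals $\nu$.

\begin{defn}
A metric space $X$ is \emph{countably coded} if it is a subspace of a complete metric space $Z$, and there is a countable family $(F_s)_s$ of closed subsets of $Z$ such that membership of a point $z$ in $X$ depends only on the set $\{s:z\in F_s\}$. It is \emph{co-Souslin} if such a family can be indexed by $\w^{<\w}$ so that
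\[
Z\sm X=\bigcup_{\sigma\in\w^\w}\bigcap_{n\in\w}F_{\sigma\rest n}.
\]
\end{defn}

Borel subsets of complete metric spaces are co-Souslin. A separable space is co-Souslin exactly when it is coanalytic.

\begin{thm}\label{thm:main}
Let $X$ be a noncompact metric space. Then $\T(\ds(X),\nu(X))\lt\K(X)$. Moreover,
\[
\K(X)\approx\T(\ds(X),\nu(X))
\]
in each of the following cases:
\begin{enumerate}
\item $X$ is completely metrizable.
\item $X$ is nonseparable and co-Souslin.
\item $X$ is countably coded and $\ds(X)\ge\fc$.
\end{enumerate}
\end{thm}

Case (1) is Theorem~\ref{thm:old}. For case (2), we need a bound that also follows from Fremlin's theorem and the case $M=\mathbb{Q}$, proved in~\cite{GM2}.

\begin{lem}\label{lem:coan}
If $M$ is a coanalytic subset of a compact metric space $H$, then $\K(M)\lt\fin(\aleph_1)\times\w^\w$.
\end{lem}
\begin{proof}
The compact sets that meet $H\sm M$ form an analytic subset of $\K(H)$. Thus $\K(M)$ is coanalytic, and is a union of $\aleph_1$ nonempty Borel sets~\cite{Ke}. Each of these is the range of a continuous map $\pi\colon\w^\w\to\K(M)$. For $\tau\in\w^\w$, the set $\pi[\{\sigma:\sigma\le\tau\}]$ is compact, and hence bounded in $\K(M)$. So any right inverse of $\pi$ witnesses that $(\pi[\w^\w],\K(M))\lt\w^\w$. Apply Lemma~\ref{lem:glue}.
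\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\kappa:=\ds(X)$, $\nu:=\nu(X)$ and $\T:=\T(\kappa,\nu)$. For each infinite cardinal $\lambda<\nu$, there is a point as in Lemma~\ref{lem:basic}(3). By Lemmata~\ref{lem:basic} and~\ref{lem:univ}, we have $\T\lt\K(X)$.

If $X$ is locally compact, it is covered by $\kappa$ open sets with compact closures. Then $\cof(\K(X))\le\kappa$, and $\K(X)\lt\T$. Assume from now on that $\nu>\aleph_0$, so that $\fin(\kappa)\times\w^\w\lt\T$.

There are a complete space $Z\supseteq X$, a continuous map $p$ from $Z$ into the Hilbert cube, and a set $M$, such that $X=p^{-1}[M]$ and $\K(M)\lt\T$: In case (1), take $Z=X$ with a complete metric, a constant map $p$, and $M=p[X]$. In the other cases, let
\[
p(z)(s):=\min\{1,\operatorname{dist}(z,F_s)\},
\]
with value $1$ if $F_s$ is empty. In case (2), the set $M:=\{u:\forall\sigma\,\exists n\ u(\sigma\rest n)>0\}$ is coanalytic, and Lemma~\ref{lem:coan} applies. In case (3), take $M:=p[X]$, and note that $|\K(M)|\le\fc\le\kappa$.

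The map $x\mapsto(x,p(x))$ embeds $X$ as a closed subspace of $Z\times M$. Let $F$ be a closed subset of $X$ with $\ds(F)<\nu$, and let $Z_F$ be its closure in $Z$. Then $F$ embeds as a closed subspace of $Z_F\times M$. By Lemma~\ref{lem:basic}(1),
\[
\K(F)\lt\K(Z_F)\times\K(M)\lt\T.
\]
Finally, $X$ is covered by $\kappa$ open sets of density less than $\nu$. Every compact set lies in the closure of a finite union of them. By Lemma~\ref{lem:glue}, $\K(X)\lt\T$.
\end{proof}

\subsection{Complete invariants}

\begin{defn}
Let $\cv(\aleph_0):=\fd=\cof(\w^\w)$. For an uncountable cardinal $\lambda$, let $\cv(\lambda)$ be the least size of a family of subsets of $\lambda$, each of cardinality less than $\lambda$, such that every countable subset of $\lambda$ is contained in some member.
\end{defn}

For uncountable $\lambda$, this is Shelah's covering number $\cov(\lambda,\lambda,\aleph_1,2)$~\cite{Sh}. If $\lambda$ has uncountable cofinality, then $\cv(\lambda)\le\lambda$.

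\begin{thm}\label{thm:compare}
Let $X$ and $Y$ be noncompact metric spaces, each satisfying one of the conditions (1)--(3) of Theorem~\ref{thm:main}. Then $\K(Y)\lt\K(X)$ if and only if $\ds(Y)\le\ds(X)$, and
\[
\cv(\lambda)\le\ds(X)\quad\text{for all cardinals $\lambda$ with }\nu(X)\le\lambda<\nu(Y).
\]
\end{thm}

The main step extends an argument given in~\cite{GM2} for $\lambda=\kappa=\aleph_\w$.

\begin{lem}\label{lem:cv}
For infinite cardinals $\lambda\le\kappa$, we have $\fin(\lambda)^\w\lt\T(\kappa,\lambda)$ if and only if $\cv(\lambda)\le\kappa$.
\end{lem}
\begin{proof}
For $\lambda=\aleph_0$, this says that $\w^\w\lt\fin(\kappa)$ if and only if $\fd\le\kappa$. Let $\lambda$ be uncountable.

If a family $\mathcal A$ witnesses that $\cv(\lambda)\le\kappa$, then $\fin(\lambda)^\w=\bigcup_{A\in\mathcal A}\fin(A)^\w$, and $\fin(A)^\w\lt\T(\kappa,\lambda)$ for each $A\in\mathcal A$. Apply Lemma~\ref{lem:glue}.

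Conversely, let $(K_y)_{y\in\lambda^\w}$ be a Tukey family for $\lambda^\w$ in $\T(\kappa,\lambda)$. Write $B(\kappa,\lambda)$ as a sum of $\kappa$ spaces of density less than $\lambda$, and let $B_i$, $i<\kappa$, be the finite unions of summands. Put $Y_i:=\{y:K_y\sub B_i\}$. By Lemma~\ref{lem:seq}(2), we have $\ds(Y_i)<\lambda$. Since $\lambda$ is discrete, the set $A_i:=\{y(n):y\in Y_i,\ n\in\w\}$ has cardinality less than $\lambda$. Every nonempty countable subset of $\lambda$ is the range of some $y$, and so is contained in some $A_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Put $\kappa:=\ds(X)$ and $\nu:=\nu(X)$. Assume that $\K(Y)\lt\K(X)$. By Lemma~\ref{lem:seq}(2), $\ds(Y)\le\kappa$. If $\nu\le\lambda<\nu(Y)$, then $\lambda\le\kappa$ and
\[
\fin(\lambda)^\w\lt\K(Y)\lt\T(\kappa,\nu)\lt\T(\kappa,\lambda).
\]
By Lemma~\ref{lem:cv}, $\cv(\lambda)\le\kappa$.

For the converse, by Theorem~\ref{thm:main} and Lemma~\ref{lem:univ}, it is enough to show that $\fin(\lambda)^\w\lt\T(\kappa,\nu)$ for all infinite $\lambda<\nu(Y)$. We use induction on $\lambda$. The case $\lambda<\nu$ is clear. If $\lambda\ge\nu$, then $\fin(\lambda)^\w\lt\T(\kappa,\lambda)$ by Lemma~\ref{lem:cv}, and $\T(\kappa,\lambda)\lt\T(\kappa,\nu)$ by the inductive hypothesis and Lemma~\ref{lem:univ}.
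\end{proof}

\begin{cor}\label{cor:inv}
For the spaces of Theorem~\ref{thm:compare}, the density $\ds(X)$ and the set of infinite cardinals
\[
\Lambda(X):=\{\lambda<\nu(X):\cv(\lambda)>\ds(X)\}
\]
together form a complete invariant of the cofinal structure of $\K(X)$. The structures of these spaces at a fixed density are well ordered by $\lt$.\qed
\end{cor}

If $X$ is a nonprecompact metric space with completion $\tilde X$, then $\PK(X)\approx\K(\tilde X)$ by~\cite[Theorems~2.6, 2.10 and~3.2]{EFHST}. Thus Theorem~\ref{thm:compare} also decides all comparisons between the families $\PK(X)$.

\begin{rem}
All members of $\Lambda(X)$ have countable cofinality. Suppose that $\cof([\lambda]^\az)=\lambda^+$ for all uncountable $\lambda$ of countable cofinality (Shelah's Strong Hypothesis). Then $\Lambda(X)\sub\{\aleph_0,\ds(X)\}$, and at density $\kappa$ the list reduces to $\fin(\kappa)$, $\fin(\kappa)\times\w^\w$ and $\fin(\kappa)^\w$.
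\end{rem}

\section{Arbitrary metric spaces}

For an infinite cardinal $\kappa$, let $N(\kappa)$ be the number of cofinal structures of the families $\K(X)$, for metric spaces $X$ of density $\kappa$. Each such space embeds in the countable power of the hedgehog with $\kappa$ spines~\cite[Theorem~4.4.9]{En}. That power has $\kappa^\az$ points, so $N(\kappa)\le2^{\kappa^\az}$.

\begin{thm}\label{thm:count}
Let $\kappa$ be an infinite cardinal.
\begin{enumerate}
\item If $\kappa^\az=\kappa$, then $\K(X)\approx\fin(\kappa)$ for every metric space $X$ of density $\kappa$.
\item If $\kappa^\az>\kappa$, then there is a metric space $X$ of density $\kappa$ such that $\K(X)\not\approx\K(Y)$ for all complete metric spaces $Y$.
\item If $\kappa^\az>\kappa$, then $N(\kappa)=2^{\kappa^\az}$ in each of the following cases:
\begin{enumerate}
\item $2^\kappa<2^{\kappa^\az}$.
\item $\kappa<\fc$.
\item $\kappa$ has countable cofinality.
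\item $\kappa$ is smaller than $\fc^{+\w_1}$, the $\w_1$-th cardinal after $\fc$.
\end{enumerate}
\end{enumerate}
\end{thm}

The proof occupies the rest of this section. Case (3a) follows by counting. When that fails, we construct large families of incomparable structures directly.

\subsection{Two general bounds}

The first lemma adapts the proof of the Kunen--Martin Theorem~\cite[Section~31]{Ke}.

\begin{lem}\label{lem:KM}
Let $w_\alpha$, $\alpha<\kappa^+$, be distinct points of $\kappa^\w$, and let
\[
R:=\{(w_\beta,w_\alpha):\beta<\alpha<\kappa^+\}\sub\kappa^\w\times\kappa^\w.
\]
Then $\K(R)\not\lt\fin(\kappa)^\w$.
\end{lem}
\begin{proof}
Suppose that there is a Tukey map, and let $F_{\beta\alpha}$ be its value at $\{(w_\beta,w_\alpha)\}$. Put $g_n(\beta,\alpha):=(w_\beta\rest n,w_\alpha\rest n,F_{\beta\alpha}\rest n)$. To a decreasing sequence $s=(\alpha_0,\dots,\alpha_n)$ in $\kappa^+$, assign the code
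\[
[s]:=\bigl(g_n(\alpha_{i+1},\alpha_i)\bigr)_{i<n}.
\]
The code $[s^\frown\beta]$ determines $[s]$. So the codes form a tree of size at most $\kappa$, in which $[s]$ is the parent of $[s^\frown\beta]$. Its root is the empty code.

The tree is well founded: Suppose that the codes of sequences $(\alpha^n_0,\dots,\alpha^n_n)$, $n\in\w$, form a branch. For each $i$, the points $w_{\alpha^n_i}$ converge to a point $z_i$. The functions $F_{\alpha^n_{i+1}\alpha^n_i}$ are eventually constant in each coordinate, and hence form a bounded set. Thus the corresponding pairs lie in a compact subset of $R$, and $(z_{i+1},z_i)\in R$ for all $i$. This gives an infinite decreasing sequence of ordinals.

It follows that the root has rank less than $\kappa^+$. However, by induction on the last entry $\alpha$ of $s$, the rank of $[s]$ is at least $\alpha$. Taking $s=(\alpha)$, the root has rank at least $\alpha$ for every $\alpha<\kappa^+$, a contradiction.
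\end{proof}

For $\kappa=\aleph_0$, the following argument is due to Gartside and Mamatelashvili~\cite{GM1}.

\begin{lem}\label{lem:counting}
$2^{\kappa^\az}\le N(\kappa)\cdot2^\kappa$.
\end{lem}
\begin{proof}
Fix a metric space $X$ of density $\kappa$. Let $Y\sub\kappa^\w$ have a Tukey family $(K_y)_{y\in Y}$ in $\K(X)$. By Lemma~\ref{lem:seq}(1), $Y$ is the projection of the closure of $\{(y,K_y):y\in Y\}$ in $\kappa^\w\times\K(X)$. This product has at most $2^\kappa$ closed subsets. Thus each structure is that of $\K(\kappa\oplus Y)$ for at most $2^\kappa$ sets $Y\sub\kappa^\w$.
\end{proof}

\subsection{Densities below the continuum}

We use a Bernstein-type construction. A \emph{trap} consists of a nonempty closed set $\Gamma\sub2^\w\times\w^\w$ and continuous maps $k_n\colon\Gamma\to2^\w$, $n\in\w$, such that $k_0$ is not constant on any nonempty open subset of $\Gamma$. There are $\fc$ traps.

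\begin{lem}\label{lem:trap}
There are pairwise disjoint sets $F_i\sub2^\w$, $i<\fc$, such that for each trap and each $i<\fc$, some point $u\in\Gamma$ has the following properties:
\begin{enumerate}
\item $k_0(u)\in F_i$.
\item For each $n$, either $k_n$ is constant near $u$, or $k_n(u)\notin\bigcup_{j\ne i}F_j$.
\end{enumerate}
\end{lem}
\begin{proof}
Given a trap, let $O_n$ be the open set of points near which $k_n$ is constant. Then $O_0=\emptyset$, and $\Gamma$ has no isolated points. The sets
\[
\{(u,v)\in\Gamma^2:u\notin O_n,\ k_n(u)=k_n(v)\}
\]
are closed and nowhere dense. By Mycielski's Theorem~\cite[Theorem~19.1]{Ke}, there is a Cantor set $P\sub\Gamma$ no pair of distinct points of which lies in any of them. Each $k_n$ is injective on $P\sm O_n$. So for every set $H\sub2^\w$ with $|H|<\fc$, there is a point $u\in P$ such that $k_n(u)\notin H$ whenever $u\notin O_n$.

Enumerate all pairs consisting of a trap and an index $i$, in order type $\fc$. At stage $\alpha$, choose such a point $u_\alpha$ for the current trap, where $H$ consists of all values $k_m(u_\beta)$, $m\in\w$, from the stages $\beta<\alpha$. Put $k_0(u_\alpha)$ in $F_i$, for the current index $i$. No other points are put in these sets.

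If $u_\alpha\notin O_n$, then $k_n(u_\alpha)$ differs from the points $k_0(u_\beta)$ of all earlier stages, by the choice of $u_\alpha$, and of all later stages, by the choice of $u_\beta$. This gives (2) and, for $n=0$, the disjointness of the sets $F_i$.
\end{proof}

Each $F_i$ meets every Cantor set $C\sub2^\w$, as we see from the trap with $\Gamma=C\times\{0\}$ and all $k_n$ equal to the projection. For a nonempty proper subset $A$ of $\fc$, let
\[
X_A:=2^\w\sm\bigcup_{i\in A}F_i.
\]
Then all compact subsets of $X_A$ are countable. Since $X_A$ contains some $F_j$, we have $|X_A|=\fc$.

\begin{prop}\label{prp:below}
Let $\aleph_1\le\kappa<\fc$, and let $A,B$ be nonempty proper subsets of $\fc$. If $\K(X_A)\lt\K(\kappa\oplus X_B)$, then $A\sub B$.
\end{prop}
\begin{proof}
Suppose that $i\in A\sm B$. Let $(E_y\cup K_y)_{y\in X_A}$ be a Tukey family for $X_A$, where $E_y\in\fin(\kappa)$ and $\emptyset\ne K_y\in\K(X_B)$. The nonempty countable compact subsets of $2^\w$ form a coanalytic set, which is a union of $\aleph_1$ Borel sets. Since $\kappa<\fc$, there are one such Borel set $\mathcal B$ and an uncountable set $G\sub X_A$ such that $E_y$ is constant on $G$, and $K_y\in\mathcal B$ for all $y\in G$.

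By the Luzin--Novikov Theorem~\cite[Section~18]{Ke}, there are Borel maps $z_n\colon\mathcal B\to2^\w$ with $K=\{z_n(K):n\ge1\}$ for all $K\in\mathcal B$. The graph of the sequence of these maps is Borel, and so is a continuous image of $\w^\w$. Thus there are a continuous surjection $\pi\colon\w^\w\to\mathcal B$ and continuous maps $p_n\colon\w^\w\to2^\w$ such that
\[
\pi(\sigma)=\{p_n(\sigma):n\ge1\}\quad\text{for all }\sigma.
\]

For $y\in G$, choose $\sigma_y$ with $\pi(\sigma_y)=K_y$. After discarding countably many points, the set $D:=\{(y,\sigma_y):y\in G\}$ has no isolated points. Let $\Gamma$ be its closure, and put $k_0(y,\sigma):=y$ and $k_n(y,\sigma):=p_n(\sigma)$ for $n\ge1$. This is a trap, since $k_0$ is injective on $D$. Take $u=(z,\sigma)$ as in Lemma~\ref{lem:trap}. Then $z\in F_i$, so $z\notin X_A$.

We have $\pi(\sigma)\sub X_B$: Fix $n\ge1$. If $k_n$ is constant near $u$, then $k_n(u)$ is a value of $k_n$ on $D$, and belongs to some $K_y\sub X_B$. Otherwise, $k_n(u)\in X_B$ by Lemma~\ref{lem:trap}(2), because $i\notin B$.

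Choose points $(y_m,\sigma_{y_m})\in D$ converging to $u$. Then $K_{y_m}\to\pi(\sigma)$ in $\K(X_B)$. By Lemma~\ref{lem:seq}(1), $z\in X_A$, a contradiction.
\end{proof}

\subsection{Densities above the continuum}

We write $<^*$ and $\le^*$ for comparison in all but finitely many coordinates. Throughout this subsection, assume that
\[
\fc<\lambda_0<\lambda_1<\dots\le\kappa<\lambda,
\]
where the cardinals $\lambda_n$ and $\lambda$ are regular, and that $(f_\alpha)_{\alpha<\lambda}$ is a \emph{scale} in $\Pi:=\prod_n\lambda_n$, that is, a $<^*$-increasing and $<^*$-cofinal sequence. Any family of fewer than $\lambda$ elements of $\Pi$ is then $<^*$-bounded by some $f_\alpha$. The product $\Pi$ is a metrizable space of density at most $\kappa$.

For $\delta<\lambda$ of countable cofinality, define the \emph{level}
\[
L_\delta:=\{x\in\Pi: x\le^*f_\delta,\text{ and }f_\alpha<^*x\text{ for all }\alpha<\delta\}.
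\]
The levels are pairwise disjoint, and $f_\delta\in L_\delta$. For a set $S\sub\lambda$ of limit ordinals of countable cofinality, let $X_S:=\bigcup_{\delta\in S}L_\delta$.

\begin{prop}\label{prp:above}
Let $S$ and $S'$ be unbounded subsets of $\lambda$ consisting of limit ordinals of countable cofinality. If $\K(X_{S'})\lt\K(\kappa\oplus X_S)$, then $S\sm S'$ is nonstationary.
\end{prop}

Two lemmata are needed. The first controls the compact sets, and the second produces limit points on prescribed levels.

\begin{lem}\label{lem:levels}
Every compact subset of $X_S$ meets only countably many levels.
\end{lem}
\begin{proof}
Suppose that a compact set $K\sub X_S$ meets uncountably many levels. Let $A$ consist of the first $\w_1$ of their indices, and let $\gamma:=\sup A$. Then $\gamma<\lambda$ and $\gamma\notin S$. The points of $K$ on levels indexed by $A$ form the set $\{x\in K:x\le^*f_\gamma\}$, which is $\sigma$-compact. Hence some compact set $K'$ meets uncountably many levels, all indexed by $A$. Remove from $K'$ all relatively open sets that meet only countably many levels. We may thus assume that every nonempty open subset of $K'$ meets uncountably many levels.

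Let $x\in K'\cap L_\delta$. The set $\{x'\in K':x'\le^*f_\delta\}$ is $F_\sigma$ and meets only countably many levels, so it is meager in $K'$. All other points $x'\in K'$ satisfy $x\le^*f_\delta<^*x'$. By the Kuratowski--Ulam Theorem, the Borel relation $<^*$ is comeager in $K'\times K'$. So is its inverse, but the two are disjoint.
\end{proof}

The next proof uses tree pruning in the style of Namba combinatorics~\cite{RS}. The additional point is that countably many ordinal parameters can be stabilized along the way, if this is done slowly enough.

\begin{lem}\label{lem:limit}
Let $G\sub\lambda$ be unbounded, and $\beta<\lambda$. For $\xi\in G$, let $a_\xi\in\beta^\w$, and let $c_\xi\in\prod_n\fin(\lambda_n)$ satisfy $f_\xi(n)\in c_\xi(n)$ for all $n$. There is a club $C\sub\lambda$ such that, for each $\delta\in C$ of countable cofinality, the closure of $\{(f_\xi,c_\xi,a_\xi):\xi\in G\}$, in the product of discrete spaces, contains a point $(g,c,a)$ with
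\[
f_\alpha<^*g\ \text{ for all }\alpha<\delta,\qquad \max c(n)\le f_\delta(n)\ \text{ for almost all }n.
\]
\end{lem}
\begin{proof}
Let $s\in\w^\w$ be nondecreasing and unbounded. The \emph{$s$-nodes} of height $n$ are the triples
\[
t^s_n(\xi):=(f_\xi\rest n,\ c_\xi\rest n,\ a_\xi\rest s(n)),\qquad\xi\in G.
\]
We call $t^s_{n+1}(\xi)$ a \emph{child} of $t^s_n(\xi)$, with \emph{label} $f_\xi(n)$. Starting from all $s$-nodes, remove every node of height $n$ whose remaining children have labels bounded in $\lambda_n$, for all $n$ at once. Repeat this transfinitely, until nothing changes. The \emph{rank} of a removed node is the stage of its removal. For each removed node $t$ of height $n$, there is an ordinal $b^s(t)<\lambda_n$ such that all children of $t$ with labels above $b^s(t)$ are removed, and have smaller rank than $t$.

For some $s$, some node survives: Suppose not. For $e\in\beta^{<\w}$, let $b_e(n)$ be the supremum of the ordinals $b^s(t)$, over all $s$ and all $s$-nodes $t$ of height $n$ with last component $e$. Since $\lambda_n$ is regular and exceeds $\fc$ and all earlier $\lambda_m$, we have $b_e\in\Pi$. There are fewer than $\lambda$ sequences $e$, so some $\xi\in G$ satisfies $b_e<^*f_\xi$ for all $e$. Choose $m_0<m_1<\cdots$ such that $b_{a_\xi\rest j}(n)<f_\xi(n)$ for $n\ge m_j$. Define $s(n):=j$ for $m_j\le n<m_{j+1}$, and $s(n):=0$ for $n<m_0$. For $n\ge m_0$, we have
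\[
f_\xi(n)>b_{a_\xi\rest s(n)}(n)\ge b^s(t^s_n(\xi)).
\]
Thus the ranks of the nodes $t^s_n(\xi)$, $n\ge m_0$, strictly decrease, which is impossible.

Fix $s$ and a surviving node $t^*$. For each surviving node $t$ of height $n$ and each $\gamma<\lambda_n$, fix a surviving child of $t$ with label above $\gamma$. Given $b\in\Pi$, start at $t^*$ and follow these choices, using $\gamma=b(n)$ at height $n$. The resulting branch defines a point $(g^b,c^b,a^b)$ in the closure, with $b<^*g^b$. The value $c^b(n)$ depends only on $b\rest(n+1)$. As there are fewer than $\lambda_n$ possibilities for $b\rest n$, the formula
\[
v_\alpha(n):=\sup\{\max c^b(n):b\in\Pi,\ b(n)=f_\alpha(n)\}
\]
defines an element of $\Pi$ for each $\alpha<\lambda$. Let $C$ be a club of limit ordinals $\delta$ such that $v_\alpha<^*f_\delta$ for all $\alpha<\delta$.

Let $\delta\in C$ be the limit of an increasing sequence $(\delta_k)_{k\in\w}$. Choose $n_0<n_1<\cdots$ such that, for $n\ge n_k$, we have $v_{\delta_k}(n)\le f_\delta(n)$, and $f_{\delta_j}(n)\le f_{\delta_k}(n)$ for all $j<k$. Take $b\in\Pi$ with $b(n)=f_{\delta_k}(n)$ for $n_k\le n<n_{k+1}$. Then $f_{\delta_j}\le^*b<^*g^b$ for all $j$, and $\max c^b(n)\le f_\delta(n)$ for all $n\ge n_0$.
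\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:above}]
Fix a Tukey family for $X_{S'}$ in $\K(\kappa\oplus X_S)$. For each $\xi<\lambda$ of cofinality $\w_1$ above $\min S$, choose a point $y_\xi\in X_{S'}$ on a level above $\xi$. Write its member of the family as $E_\xi\cup K_\xi$, where $E_\xi\in\fin(\kappa)$ and $K_\xi\in\K(X_S)$. We may assume that $f_{\min S}\in K_\xi$.

By Lemma~\ref{lem:levels}, the set $A_\xi$ of indices of the levels met by $K_\xi$ is countable. So $A_\xi\cap\xi$ is nonempty and bounded in $\xi$, and $\xi\notin A_\xi$. By Fodor's Lemma, there are an unbounded set $G$ of such ordinals $\xi$ and an ordinal $\beta<\lambda$ with $A_\xi\cap\xi\sub\beta$ for all $\xi\in G$. Let $a_\xi$ map $\w$ onto $A_\xi\cap\xi$, and define the finite sets
\[
c_\xi(n):=\{f_\xi(n),y_\xi(n)\}\cup\{x(n):x\in K_\xi\}.
\]

For a sequence $c$ of finite sets of ordinals, and $t\in\prod_n|c(n)|$, let $c[t](n)$ be the $t(n)$-th element of $c(n)$ in increasing order. For each $\gamma\in S$, fix a sequence $(\gamma^k)_{k\in\w}$ increasing to $\gamma$. The \emph{pattern} of $\xi$ consists of the following data:
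\begin{enumerate}
\item[(i)] The sequence $(|c_\xi(n)|)_n$.
\item[(ii)] The sequences $t_f$, $t_y$ and the compact set $\Theta\sub\w^\w$ such that $f_\xi=c_\xi[t_f]$, $y_\xi=c_\xi[t_y]$ and $K_\xi=\{c_\xi[t]:t\in\Theta\}$.
\item[(iii)] For all $n,i,j,k$, the order relations of the $i$-th element of $c_\xi(n)$ with $f_\gamma(n)$ and with $f_{\gamma^k}(n)$, where $\gamma=a_\xi(j)$.
\end{enumerate}
There are at most $\fc$ patterns. Since $\fc,\kappa<\lambda$, we may shrink $G$ so that the pattern and the set $E_\xi$ are constant on $G$. Let $C$ be the club of Lemma~\ref{lem:limit}. We show that $S\cap C\sub S'$.

Let $\delta\in S\cap C$, and let $(g,c,a)$ be the point given by Lemma~\ref{lem:limit}. It is the limit of a sequence of points $(f_{\xi_m},c_{\xi_m},a_{\xi_m})$ with $\xi_m\in G$. Then $g=c[t_f]$, and $a(j)\in S$ for all $j$. Each entry in (i) and (iii) depends on finitely many coordinates, so $(c,a)$ has the same data (i) and (iii) as the members of $G$. Put
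\[
y:=c[t_y],\qquad K:=\{c[t]:t\in\Theta\}.
\]
If $c_{\xi_m}\rest n=c\rest n$, then $c_{\xi_m}[t]\rest n=c[t]\rest n$ for all $t$. Hence $y_{\xi_m}\to y$ in $\Pi$, and $K_{\xi_m}\to K$ in $\K(\Pi)$.

We have $y\in L_\delta$ and $K\sub X_S$: Fix $\xi\in G$, and let $t\in\Theta\cup\{t_y\}$. Suppose first that $c_\xi[t]$ is on a level above $\xi$, as happens for $t=t_y$. Then $f_\xi<^*c_\xi[t]$, so $t_f<^*t$. It follows that $g<^*c[t]\le^*f_\delta$, and $c[t]\in L_\delta\sub X_S$. Otherwise, $c_\xi[t]\in L_{a_\xi(j)}$ for some $j$. A point $x$ is in $L_\gamma$ exactly when $f_{\gamma^k}<^*x\le^*f_\gamma$ for all $k$. Thus (iii) gives $c[t]\in L_{a(j)}\sub X_S$.

The sets $E_{\xi_m}\cup K_{\xi_m}$ therefore converge in $\K(\kappa\oplus X_S)$. By Lemma~\ref{lem:seq}(1), $y\in X_{S'}$. Since $y\in L_\delta$, we have $\delta\in S'$.
\end{proof}

\begin{cor}\label{cor:scale}
Under the assumptions of this subsection, there are $2^\lambda$ metric spaces of density $\kappa$ with pairwise incomparable cofinal structures, and $N(\kappa)=2^{\kappa^\az}$.
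\end{cor}
\begin{proof}
Partition the limit ordinals of countable cofinality below $\lambda$ into $\lambda$ stationary sets~\cite[Chapter~8]{Je}. Taking unions along $2^\lambda$ pairwise incomparable subsets of $\lambda$, we obtain sets $S$ whose pairwise differences are all stationary. By Proposition~\ref{prp:above}, the spaces $\kappa\oplus X_S$ are as required. Thus $N(\kappa)\ge2^\kappa$, and Lemma~\ref{lem:counting} applies.
\end{proof}

\subsection{The number of structures}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
(1) We have $|X|\le\kappa^\az$, and every compact set is the closure of a countable set. Thus $|\K(X)|\le\kappa$, and $\K(X)\lt\fin(\kappa)$. As $X$ is nonseparable, Lemma~\ref{lem:basic}(2) gives the other direction.

(2) Let $X:=\kappa\oplus R$, with $R$ as in Lemma~\ref{lem:KM}. If $Y$ is complete and $\K(Y)\approx\K(X)$, then $\ds(Y)\le\kappa$ by Lemma~\ref{lem:seq}(2). By Lemma~\ref{lem:basic}(1), $\K(R)\lt\fin(\kappa)^\w$, a contradiction.

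(3a) Apply Lemma~\ref{lem:counting}.

(3b) Here $\kappa^\az=\fc$. The case $\kappa=\aleph_0$ is in~\cite{GM1}, and follows from (3a). For uncountable $\kappa$, apply Proposition~\ref{prp:below} to the spaces $\kappa\oplus X_A$, where $A$ ranges over $2^\fc$ pairwise incomparable subsets of $\fc$.

(3c) By (3b), we may assume that $\kappa>\fc$. By a theorem of Shelah~\cite[Chapter~II]{Sh}, \cite{AM}, there is a scale of length $\kappa^+$ in the product of some increasing $\w$-sequence of regular cardinals with supremum $\kappa$. Discard the terms that do not exceed $\fc$, and apply Corollary~\ref{cor:scale}.

(3d) We may assume that $\kappa\ge\fc$. Let $\mu$ be the least cardinal with $\mu^\az>\kappa$. Then $\fc<\mu\le\kappa$, and $\mu$ has countable cofinality. The set $A$ of regular cardinals in the interval $(\fc,\mu)$ is countable, so $\max\pcf(A)=\cof([\mu]^\fc)$~\cite[Theorem~5.11]{AM}. Since $\mu^\az\le\cof([\mu]^\fc)\cdot\fc$, this maximum exceeds $\kappa$. Let $\lambda$ be the least element of $\pcf(A)$ above $\kappa$.

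Let $B_\rho\sub A$, $\rho\in\pcf(A)$, be pcf generators~\cite{AM}. The ideal $J_{<\lambda}[A]$ is generated by the sets $B_\rho$ with $\rho<\lambda$. It contains the finite sets but not $B_\lambda$, and $\prod B_\lambda$ has a scale of length $\lambda$ modulo this ideal. Since $\kappa<\fc^{+\w_1}$, there are only countably many $\rho<\lambda$ in $\pcf(A)$. So there is a set $B\sub B_\lambda$ of order type $\w$ that has finite intersection with each of these sets $B_\rho$. Restricting to $B$, we obtain a scale of length $\lambda$ modulo finite sets. Apply Corollary~\ref{cor:scale}.
\end{proof}

\begin{cor}
Assume SCH, and let $\kappa$ be an infinite cardinal. If $\kappa^\az=\kappa$, then $N(\kappa)=1$. Otherwise, there are $2^{\kappa^\az}$ metric spaces of density $\kappa$ with pairwise incomparable cofinal structures.
\end{cor}
\begin{proof}
Under SCH, if $\kappa^\az>\kappa$, then either $\kappa<\fc$, or $\kappa>\fc$ has countable cofinality and $\kappa^\az=\kappa^+$~\cite[Theorem~5.22]{Je}. Use~\cite{GM1} for $\kappa=\aleph_0$, and the families constructed in the proofs of (3b) and (3c) otherwise.
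\end{proof}

\begin{rem}
We do not know whether $\kappa^\az>\kappa$ implies $N(\kappa)=2^{\kappa^\az}$ in ZFC. A counterexample would have uncountable cofinality, satisfy $\fc^{+\w_1}\le\kappa<\kappa^\az$ and $2^\kappa=2^{\kappa^\az}$, and admit no scale as in Corollary~\ref{cor:scale}. Parts (1) and (2) of Theorem~\ref{thm:count} have no such restriction.
\end{rem}

\section{Cofinality}

Although the cofinal structures in general metric spaces are so numerous, their cofinalities reduce to the separable case.

\begin{thm}\label{thm:cof}
Let $X$ be a metric space that is not locally compact. Then
\[
\cof(\K(X))=\ds(X)\cdot\sup_{x\in X}\cof([\ld(x)]^\az)\cdot\sup_M\cof(\K(M)),
\]
where $M$ ranges over the closed separable subspaces of $X$.
\end{thm}
\begin{proof}
Let $\theta$ be the product of the first two factors. The second factor is the supremum of $\cof([\lambda]^\az)$ over the infinite cardinals $\lambda<\nu(X)$. The map $F\mapsto\bigcup_nF(n)$ shows that $\cof([\lambda]^\az)\le\cof(\fin(\lambda)^\w)$. By the first assertion of Theorem~\ref{thm:main}, $\theta\le\cof(\K(X))$. The third factor is at most $\cof(\K(X))$, since each $M$ is closed.

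For the other inequality, cover $X$ by $\ds(X)$ open sets of density less than $\nu(X)$. For each finite union $U$ of them, choose a dense subset $D_U$ of size less than $\nu(X)$, and a cofinal family of at most $\theta$ countable subsets of $D_U$. A compact subset of $U$ is separable, so it lies in the closure of a member of that family. Thus there are at most $\theta$ closed separable subspaces $M$ such that $\K(X)=\bigcup_M\K(M)$.
\end{proof}

We recover the formula proved for complete spaces in~\cite[Theorem~4.8]{EFHST}, now with no definability assumption when the density is at least $\fc$.

\begin{cor}
Let $X$ be a metric space that is not locally compact. If $X$ is co-Souslin, or $\ds(X)\ge\fc$, then
\[
\cof(\K(X))=\ds(X)\cdot\fd\cdot\sup_{x\in X}\cof([\ld(x)]^\az).
\]
\end{cor}
\begin{proof}
By Lemma~\ref{lem:basic}(3), $\cof(\K(X))\ge\fd$. Let $M$ be a closed separable subspace of $X$. If $X$ is co-Souslin, then $M$ is coanalytic, and $\cof(\K(M))\le\fd$ by Lemma~\ref{lem:coan}. If $\ds(X)\ge\fc$, then $\cof(\K(M))\le\fc\le\ds(X)$. Apply Theorem~\ref{thm:cof}.
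\end{proof}

If a topological group $G$ contains an arc, then the character of $\mathrm{C}(X,G)$ in the compact-open topology is $\cof(\K(X))\cdot\chi(G)$~\cite[Proposition~5.4]{EFHST}. The results of this section therefore compute that character as well.

\begin{thebibliography}{99}

\bibitem{AM} U. Abraham and M. Magidor, \emph{Cardinal arithmetic}, in: Handbook of Set Theory, Springer, 2010, 1149--1227.

\bibitem{Ch} J. P. R. Christensen, \emph{Topology and Borel Structure}, North-Holland, 1974.

\bibitem{En} R. Engelking, \emph{General Topology}, Heldermann, 1989.

\bibitem{EFHST} A. Eshed, M. V. Ferrer, S. Hern\'andez, P. Szewczak and B. Tsaban, \emph{A classification of the cofinal structures of precompacta}, Annals of Pure and Applied Logic \textbf{171} (2020). Statement numbers refer to the arXiv version.

\bibitem{FG} Z. Feng and P. Gartside, \emph{The shape of compact covers}, arXiv:2401.00817.

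\bibitem{Fr} D. H. Fremlin, \emph{Families of compact sets and Tukey's ordering}, Atti del Seminario Matematico e Fisico dell'Universit\`a di Modena \textbf{39} (1991), 29--50.

\bibitem{GG} P. Gartside and T. Gilton, \emph{The cofinality of generating families}, arXiv:2602.02211.

\bibitem{GM1} P. Gartside and A. Mamatelashvili, \emph{The Tukey order on compact subsets of separable metric spaces}, Journal of Symbolic Logic \textbf{81} (2016), 181--200.

\bibitem{GM2} P. Gartside and A. Mamatelashvili, \emph{Tukey order, calibres and the rationals}, arXiv:1606.06493.

\bibitem{Je} T. Jech, \emph{Set Theory}, third edition, Springer, 2003.

\bibitem{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{RS} M. Rubin and S. Shelah, \emph{Combinatorial problems on trees: partitions, $\Delta$-systems and large free subtrees}, Annals of Pure and Applied Logic \textbf{33} (1987), 43--81.

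\bibitem{Sh} S. Shelah, \emph{Cardinal Arithmetic}, Oxford University Press, 1994.

\end{thebibliography}

\end{document}
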